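\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.9cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathbf{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Polynomial solutions of Riccati equations]{Counting polynomial solutions of Riccati equations\\ with one rational function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the coefficients of the Riccati equation $a(x)\dot y=b_0(x)+b_1(x)y+b_2(x)y^2$, $b_2\not\equiv0$, have degree at most $\eta$. Gasull, Torregrosa and Zhang proved that the sharp bound for the number of polynomial solutions is $\max\{2,\eta+1\}$, and that it is $\max\{3,2\eta\}$, for $\eta\ge1$, when coefficients and solutions are real trigonometric polynomials.

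We give a short elementary proof of both theorems. From $n\ge3$ solutions one obtains a nonconstant rational function that omits $n$ values away from the singular points of the equation, and the bounds follow by counting preimages. No estimate for the degrees of the solutions and no divisibility argument is needed. The same count gives the sharp bound $2\eta+2$ for complex trigonometric polynomials.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Consider the Riccati differential equation
\begin{equation}\label{eP}
a(x)\dot y=b_0(x)+b_1(x)y+b_2(x)y^2,\qquad b_2\not\equiv0,
\end{equation}
where $\dot y=dy/dx$. A classical property of this equation is that any four different solutions have constant cross ratio, see \cite{Re}. We call \eqref{eP} a \emph{polynomial equation of degree $\eta$} over $\F\in\{\R,\C\}$ if its four coefficients belong to $\F[x]$ and $\eta$ is the largest of their degrees. Its \emph{polynomial solutions} are its solutions in $\F[x]$.

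The study of these solutions goes back to Rainville \cite{Ra} and to Campbell and Golomb \cite{CG}. When $a$ is constant, a result of Gin\'e, Grau and Llibre \cite{GGL} shows that a real equation has at most two of them. For arbitrary $a$, their maximum number was found by Gasull, Torregrosa and Zhang.

\begin{theorem}[\cite{GTZ}]\label{t1}
A real or complex polynomial equation \eqref{eP} of degree $\eta$ has at most $\eta+1$ polynomial solutions if $\eta\ge1$, and at most $2$ if $\eta=0$. Every integer from $0$ to this bound is the number of polynomial solutions of some such equation of degree $\eta$.
\end{theorem}

We give the examples over each of the two fields, with one unavoidable exception: a complex equation of degree $0$ always has a constant solution.

The same authors also treated the periodic equation
\begin{equation}\label{eT}
A(\theta)Y'=B_0(\theta)+B_1(\theta)Y+B_2(\theta)Y^2,\qquad B_2\not\equiv0,
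\end{equation}
where $Y'=dY/d\theta$ and the coefficients are trigonometric polynomials. The degree of a trigonometric polynomial $\sum_k p_ke^{\ii k\theta}$ is the largest $|k|$ with $p_k\ne0$, and the degree $\eta$ of \eqref{eT} is the largest degree of its coefficients.

\begin{theorem}[\cite{GTZ}]\label{t2}
A real equation \eqref{eT} of degree $\eta\ge1$ has at most $2\eta$ real trigonometric polynomial solutions if $\eta\ge2$, and at most $3$ if $\eta=1$. Every integer from $0$ to this bound is the number of such solutions of some real equation of degree $\eta$.
\end{theorem}

Similar questions have since been studied for Bernoulli and Abel equations by Cima, Gasull and Ma\~nosas \cite{CGM}, Llibre and Valls \cite{LV}, Valls \cite{Va} and Calder\'on \cite{Ca}, among others. The only proof of the two theorems that we know is the original one. It bounds the degrees of the solutions, moves one solution to $0$, and estimates the number of solutions in terms of the zeros of the greatest common divisor of two others. This estimate is then sharpened case by case. The upper bounds take fifteen lemmas, ten of them for Theorem~\ref{t2}, where the lack of unique factorization for real trigonometric polynomials is an obstacle.

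The aim of this paper is to give a simpler proof. From $n\ge 3$ solutions $y_1,\ldots,y_n$ we form the rational function
\[
f=\frac{y_3-y_1}{y_3-y_2}
\]
and regard it as a map of the Riemann sphere. Each solution, including the first three, determines its own fiber of $f$, and this fiber consists of zeros of $a$ and possibly of $\infty$. Fibers are nonempty and disjoint, which gives the bound of Theorem~\ref{t1}. For Theorem~\ref{t2} we use the variable $z=e^{\ii\theta}$. There are then two additional points, $0$ and $\infty$, and for real solutions each of the $n$ fibers contains both or neither.

The case of complex trigonometric polynomials is left aside in \cite{GTZ}, and we have not found it elsewhere. It follows from the same count.

\begin{theorem}\label{t3}
A complex equation \eqref{eT} of degree $\eta\ge1$ has at most $2\eta+2$ complex trigonometric polynomial solutions, and this bound is attained for every $\eta\ge1$.
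\end{theorem}

Several ingredients are not new. Identities \eqref{diff} and \eqref{log} below are the usual proof that the cross ratio is constant, see for instance \cite[Section~2.2]{Wo}. The facts that two solutions can meet only at zeros of $a$, and that different solutions correspond to members of a pencil with no common zeros, are already used in \cite{GTZ}. Our Lemma~\ref{key} is the rational analogue of a folklore argument: the equation $\dot y=b_0+b_1y+b_2y^2$, with entire coefficients and $b_2\not\equiv0$, cannot have three entire solutions, because $f$ would contradict Picard's theorem. For meromorphic solutions of Riccati equations see \cite{BGL}. Finally, the main examples for Theorems~\ref{t1} and~\ref{t2} are those of \cite{GTZ}. What we add is the count of fibers on the whole sphere against the zeros of $a$, together with the treatment of the pair $\{0,\infty\}$. Everything that we use from these sources is proved below.

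Section~\ref{s2} contains the key lemma and the proof of Theorem~\ref{t1}. Theorems~\ref{t2} and~\ref{t3} are proved in Section~\ref{s3}. The proofs show that the upper bounds depend only on the number of different zeros of $a$ or $A$, whatever the degrees of the other coefficients.

\section{Polynomial Riccati equations}\label{s2}

We first prove the lemma behind all the upper bounds, then we give the examples, and finally we deduce Theorem~\ref{t1}. Rational functions are viewed as maps from $\C\cup\{\infty\}$ to itself. By the fundamental theorem of algebra, the nonconstant ones are surjective.

The lemma will be applied with $U=\C$ in this section and with $U=\C\setminus\{0\}$ in the next one.

\begin{lemma}\label{key}
Let $y_1,\ldots,y_n$, $n\ge3$, be different solutions of \eqref{eP}. Assume that these solutions and the coefficients are rational functions without poles in a set $U\subset\C$. Put
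\[
f_j=\frac{y_j-y_1}{y_j-y_2},\quad j=3,\ldots,n,\qquad f=f_3 .
\]
Then $a\not\equiv0$, the function $f$ is not constant, and
\[
c_1=0,\qquad c_2=\infty,\qquad c_j=f/f_j,\quad j=3,\ldots,n,
\]
are $n$ different constants. If $x\in U$ and $a(x)\ne0$, then $f(x)\notin\{c_1,\ldots,c_n\}$.
\end{lemma}

\begin{proof}
Subtracting the equations for $y_j$ and $y_k$, $j\ne k$, we obtain
\begin{equation}\label{diff}
a\,\frac{\dot y_j-\dot y_k}{y_j-y_k}=b_1+b_2(y_j+y_k).
\end{equation}
For $j\ge3$, the difference of the cases $k=1$ and $k=2$ is
\begin{equation}\label{log}
a\,\frac{\dot f_j}{f_j}=b_2(y_1-y_2)\not\equiv0.
\end{equation}
Hence $a\not\equiv0$, $f$ is not constant, and all the $f_j$ have the same logarithmic derivative. So $c_3,\ldots,c_n$ are nonzero complex numbers. They are different because $f_j=1+(y_2-y_1)/(y_j-y_2)$ determines $y_j$.

Now let $x\in U$ and $a(x)\ne0$. The numbers $y_1(x),\ldots,y_n(x)$ are different, since a zero of $y_j-y_k$ at $x$ would give a pole on the left side of \eqref{diff} and not on the right side. Thus $f_j(x)\notin\{0,\infty,1\}$ for every $j\ge3$. As $f=c_jf_j$, this says that $f(x)\notin\{0,\infty,c_j\}$.
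\end{proof}

The following family is taken from \cite[Section~2]{GTZ}.

\begin{proposition}\label{exP}
Let $1\le m\le\eta$ and $a(x)=(x-1)^{\eta-m}\prod_{k=1}^m(x-k)$. Over $\R$ and over $\C$, the equation $a\dot y=\dot ay+y^2$ has degree $\eta$ and exactly $m+1$ polynomial solutions.
\end{proposition}

\begin{proof}
One solution is $y=0$. For $y\not\equiv0$ the equation says that $a/y$ has derivative $-1$, that is, $y=a/(c-x)$ for a constant $c$. This is a polynomial precisely when $c\in\{1,\ldots,m\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that there are $n\ge3$ different polynomial solutions. Apply Lemma~\ref{key} with $U=\C$, and let $Z$ be the set of complex zeros of $a\not\equiv0$. The $n$ fibers $f^{-1}(c_j)$ are nonempty disjoint subsets of $Z\cup\{\infty\}$. Therefore
\[
n\le|Z|+1\le\eta+1.
\]
So there are at most $\max\{2,\eta+1\}$ polynomial solutions, which is the stated bound.

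For $\eta\ge1$, Proposition~\ref{exP} realizes the numbers $2,\ldots,\eta+1$. For the remaining ones consider $\dot y=x^\eta y^2+\varepsilon$, whose polynomial solutions are constant by comparison of degrees. If $\varepsilon=0$ there is exactly one. If $\varepsilon=-1$ and $\eta=0$ there are two. If $\varepsilon=1$ there is none, provided that $\eta\ge1$ or $\F=\R$.
\end{proof}

\section{Trigonometric polynomial Riccati equations}\label{s3}

In this section we prove the upper bound of Theorem~\ref{t2}, then its sharpness, and lastly Theorem~\ref{t3}.

Put $z=e^{\ii\theta}$. Trigonometric polynomials become polynomials in $z$ and $1/z$, and $d/d\theta=\ii z\,d/dz$. Thus \eqref{eT} becomes an equation \eqref{eP} in the variable $z$, with $a=\ii zA$ and $b_k=B_k$. Given $n\ge3$ different trigonometric polynomial solutions, Lemma~\ref{key} applies with $U=\C\setminus\{0\}$. Let $Z$ be the set of zeros of $a$ in $U$. They are roots of $z^\eta A$, a nonzero polynomial in $z$ of degree at most $2\eta$. Hence the $n$ nonempty disjoint fibers $F_j=f^{-1}(c_j)$ satisfy
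\begin{equation}\label{fibers}
F_1\cup\cdots\cup F_n\subset Z\cup\{0,\infty\},\qquad |Z|\le2\eta.
\end{equation}

For real equations we also need the following standard fact.

\begin{lemma}\label{three}
If three different fibers of a rational function $f$ have exactly one point each, then $f$ is injective.
\end{lemma}

\begin{proof}
Composing on both sides with M\"obius transformations, we may assume that $f^{-1}(c)=\{c\}$ for $c=0,\infty,1$. The first two conditions give $f(z)=\lambda z^d$ with $\lambda\ne0$ and $d\ge1$. Then $f^{-1}(1)$ has $d$ points, so $d=1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t2}]
Suppose that there are $n>\max\{3,2\eta\}$ different real trigonometric polynomial solutions. The functions $f_j$ of Lemma~\ref{key} are real on the circle $|z|=1$, apart from their poles. Hence every $c_j$ belongs to $\R\cup\{\infty\}$. Moreover, the rational functions $f(z)$ and $\overline{f(1/\bar z)}$ agree on the circle, and so everywhere. In particular $f(0)=\overline{f(\infty)}$, where $\overline\infty=\infty$. It follows that each $F_j$ contains both of the points $0,\infty$ or neither.

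Since $n>|Z|$, the fibers in \eqref{fibers} cannot all lie in $Z$. So one of them contains both $0$ and $\infty$, and $f$ is not injective. The other $n-1$ fibers lie in $Z$, and $n-1\ge|Z|$, so each of them is a single point. As $n-1\ge3$, this contradicts Lemma~\ref{three}.
\end{proof}

For the examples set $u=\sin(\theta/2)$ and $v=\cos(\theta/2)$. The products $u^2,uv,v^2$ are trigonometric polynomials in $\theta$ of degree $1$. So every real form of degree $2k$ in $u,v$ is a real trigonometric polynomial of degree at most $k$. For $m\ge2$, the next equations belong to the family of \cite[Section~3]{GTZ}, which is written there in the variable $u/v$.

\begin{proposition}\label{exT}
Let $0\le m\le2\eta-1$ and $P=v^{2\eta-1-m}\prod_{k=1}^m(u-kv)$. Then
\begin{equation}\label{family}
2Pv\,Y'=2(P'v-Pv')\,Y-Y^2
\end{equation}
is a real equation \eqref{eT} of degree $\eta$ with exactly $m+1$ real trigonometric polynomial solutions.
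\end{proposition}

\begin{proof}
Since $u'=v/2$ and $v'=-u/2$, both $Pv$ and $P'v-Pv'$ are forms of degree $2\eta$ in $u,v$. The first is a product of $2\eta$ factors $\lambda e^{\ii\theta/2}+\bar\lambda e^{-\ii\theta/2}$ with $\lambda\ne0$, so its coefficient of $e^{\ii\eta\theta}$ is not zero. Hence \eqref{family} has degree exactly $\eta$.

One solution is $Y=0$. For a real trigonometric polynomial $Y\not\equiv0$, equation \eqref{family} is equivalent to the identity of meromorphic functions
\[
\Big(\frac{P}{vY}\Big)'=\frac1{2v^2}=\Big(\frac uv\Big)',
\]
that is, to $P=(u-cv)Y$ for some $c\in\R$. At $\theta=2\arctan c$ we have $u=cv$ and $v\ne0$, so this equality forces $\prod_{k=1}^m(c-k)=0$. Conversely, for each $c\in\{1,\ldots,m\}$ the quotient $P/(u-cv)$ is a form of degree $2\eta-2$, and hence a trigonometric polynomial solution.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t2}]
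Proposition~\ref{exT} realizes the numbers $1,\ldots,2\eta$. The number $0$ is realized by $Y'=1+(1+\cos\eta\theta)Y^2$, whose real solutions are strictly increasing. For $\eta=1$, the equation $\sin\theta\,Y'=2\cos\theta\,Y-Y^2$ of \cite{GTZ} has the three solutions $\cos\theta+1$, $\cos\theta-1$ and $0$, and it has no others by the upper bound.
\end{proof}

The last example explains why $\eta=1$ is exceptional. There $f(z)=(z+1)^2/(z-1)^2$, and the fibers in \eqref{fibers} are $\{-1\}$, $\{1\}$ and $\{0,\infty\}$. Only two of them are single points, so Lemma~\ref{three} does not apply.

\begin{proof}[Proof of Theorem~\ref{t3}]
The bound is immediate from \eqref{fibers}. To attain it, take $A=\cos\eta\theta$ and the equation $AY'=A'Y-\ii e^{\ii\theta}Y^2$, of degree $\eta$. For $Y\not\equiv0$ it reads $(A/Y)'=(e^{\ii\theta})'$, so it has the solutions
\[
Y=\frac{A}{e^{\ii\theta}-c}=\frac{z^{2\eta}+1}{2z^\eta(z-c)},\qquad c\in\C.
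\]
These are trigonometric polynomials for $c=0$ and for the $2\eta$ roots of $c^{2\eta}=-1$. Together with $Y=0$ they give $2\eta+2$ solutions.
\end{proof}

\end{document}
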